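# Determinants of Dirac operators on plane domains from an initial value problem along the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a two dimensional Gelfand–Yaglom theorem for local boundary conditions. On any smooth simply connected domain, the regularized determinant of a Dirac operator with analytic, possibly non-Abelian, gauge field and mass is expressed through a hyperbolic initial value problem. For constant mass it is a limit of minors of the monodromy of an explicit ordinary differential equation along the boundary. We apply this to polygonal bags and to the Dirichlet Laplacian.

## 1 Introduction

In one dimension a functional determinant can be computed without eigenvalues or Green functions. By the theorem of Gelfand and Yaglom [7], one solves an initial value problem and takes a finite determinant. The method reaches higher dimensions when the variables separate [4], and there is a matrix recursion for lattice operators [10].

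For Dirac operators under local elliptic boundary conditions, Falomir, Gamboa Saraví, Muschietti, Santangelo and Solomin [5] expressed the variation of the $\zeta$-determinant through the Green function and finitely many Seeley coefficients. They evaluated it for a massless Abelian operator on a disk, where the Green function is found by images. Once a mass is present, the Green function is known only for special shapes. The reductions to the boundary in [6, 8, 11] meet the same obstacle, since they use the Calderón projector or the Dirichlet-to-Neumann map of the full operator.

We remove this obstacle for simply connected plane domains. The boundary problem is replaced by a $1+1$ dimensional initial value problem with a mirror, whose transfer operator, compressed to the Hardy space, has the same determinant (Theorem 1). The rank, the shape and the local elliptic condition are arbitrary, provided the massless problem is invertible. Neither self-adjointness nor an Agmon cone is required. For constant mass one only has to integrate a tridiagonal linear system once around the boundary (Theorem 2).

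Two ideas are borrowed.

- Treating $z$ and $\bar z$ as independent characteristic variables goes back to Vekua [15] and Lewy [9].
- The monodromy of Section 5, without its boundary term, was introduced by Tang and Wang [14] in their work on Pólya's conjecture. Baur [1] expressed the Dirichlet counting function by its eigenphases. These works use its unitarity at real frequency.

To our knowledge the determinant identities are new, also in the Dirichlet case. They hold at all complex masses.

We do not treat domains with holes or higher dimensions. The formulas give the $\zeta$-determinant up to the exponential of a quadratic polynomial in the mass, which accounts for the divergent graphs. We say how this polynomial is fixed, but do not compute it in closed form.

The paper is organized as follows.

Section 2 describes the boundary problems and their determinants.

Section 3 introduces the transfer operator.

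Section 4 contains the main theorem and its proof.

Section 5 treats constant mass, polygons and the Dirichlet Laplacian, and ends with a check on the disk.

## 2 Local boundary problems and regularized determinants

Let $\Omega\subset\mathbf C$ be bounded and simply connected, with smooth boundary $\Gamma$. Parametrize $\Gamma$ counterclockwise by arclength, $z(s)$, $0\le s\le L$, and put $\tau=z'$, $z_0=z(0)$. On pairs $\psi=(u,v)$ of $\mathbf C^k$-valued functions consider

$$D_\mu=2i\begin{pmatrix}-\mu b&\partial+A_+\\ \bar\partial+A_-&-\mu a\end{pmatrix},\qquad \mu\in\mathbf C. \tag{1}$$

Every zero order perturbation of the free Dirac operator has this form. For $a=b=1$ we have $D_\mu=D_0-2i\mu$.

We assume that $a,b,A_\pm$ are restrictions to $\eta=\bar z$ of matrix functions of $(z,\eta)$ which are holomorphic in $\Omega\times\Omega^*$ and smooth on its closure. Here $\Omega^*$ is the conjugate domain. All polynomials are allowed.

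By the form of the Calderón symbol [5, Section 2], a local condition $\beta_1u+\beta_2v=0$ is elliptic exactly when $\beta_1$ and $\beta_2$ are invertible. We write it as

$$\bar\tau v=\beta u\quad\text{on }\Gamma,\qquad \beta\in C^\infty(\Gamma,GL_k). \tag{2}$$

A real scalar $\beta$ makes the free operator self-adjoint, and $\beta=\pm1$ is the infinite mass condition [2]. On the disk, $\beta=i/w$ is the bag-like family of [5].

**Removal of the gauge field.** Define $g_1,g_2$ on $\Omega\times\Omega^*$ by

$$\partial_\eta g_1=-A_-g_1,\quad g_1(z,\bar z_0)=1,\qquad \partial_zg_2=-A_+g_2,\quad g_2(z_0,\eta)=1 .$$

The substitution $(u,v)\to(g_1u,g_2v)$ removes $A_\pm$ and replaces $a,b,\beta$ by

$$g_1^{-1}ag_2,\qquad g_2^{-1}bg_1,\qquad \beta_A=g_2^{-1}\beta g_1. \tag{3}$$

**The massless problem.** Let $\mathcal H\subset L^2(\Gamma,\mathbf C^k)$ be the Hardy space, that is, the closure of the polynomials in $z$. Let $P$ be the orthogonal projection onto it. Recall that $\mathcal H^\perp=\bar\tau\,\overline{\mathcal H}$. We assume throughout that

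$$T_0=P\beta_A|_{\mathcal H}\quad\text{is invertible.} \tag{4}$$

For $k=1$ this holds whenever $\beta$ has winding number zero, by Coburn's lemma [3].

By (4), the map

$$B_0:\mathcal H\oplus\mathcal H^\perp\to L^2(\Gamma),\qquad B_0(f,\sigma)=\sigma-\beta_Af,$$

is invertible. It is an elliptic pseudodifferential operator of order zero, so its inverse preserves all Sobolev spaces. Hence $D_0$ is invertible under (2): one solves the equation by Cauchy transforms and corrects the boundary values with $B_0^{-1}$.

**The determinant.** Write $D_0^{-1}D_\mu=1-\mu Y$. The operator $Y$ maps $L^2$ to $H^1$, so it belongs to the Schatten class $\mathcal S_3$. If $\kappa_j$ are its eigenvalues, put

$$d(\mu)={\det}_3(1-\mu Y)=\prod_j(1-\mu\kappa_j)\,e^{\mu\kappa_j+\mu^2\kappa_j^2/2}. \tag{5}$$

This entire function is unchanged by (3). It depends continuously on the coefficients in the uniform norm, so the polynomial case determines it for all continuous coefficients.

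When there is an Agmon cone, the $\zeta$-determinant is defined [12], and there is the standard relation

$$\mathrm{Det}\,D_\mu=\mathrm{Det}\,D_0\;e^{c_1\mu+c_2\mu^2}\,d(\mu).$$

Indeed, the third logarithmic derivative of either side is $-2\,\mathrm{Tr}\,(Y(1-\mu Y)^{-1})^3$. The constants $c_1,c_2$ involve only the massless Green function and Seeley coefficients. Thus $d$ is the part of the determinant that does not depend on the regularization.

## 3 The transfer operator

From now on, coefficients depending on $(s,t)$ are evaluated at $(z(s),\bar z(t))$.

**Definition 1.** Given $f\in L^2(0,L)$, solve on the triangle $0\le t\le s\le L$

$$\partial_tU=\bar\tau(t)(\mu aV-A_-U),\qquad \partial_sV=\tau(s)(\mu bU-A_+V), \tag{6}$$

$$U(s,0)=f(s),\qquad \bar\tau(t)V(t,t)=\beta(t)U(t,t). \tag{7}$$

The *transfer operator* is $(R(\mu)f)(t)=\bar\tau(t)V(L,t)$.

This is a Dirac equation in light cone coordinates. The signal enters through $t=0$, meets a mirror on the diagonal, and leaves through $s=L$.

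The normalization of $g_1,g_2$ shows that $R$ is unchanged by (3). In the proofs we therefore take $A_\pm=0$ and $\beta=\beta_A$. Then

$$V(s,t)=\tau(t)\beta(t)U(t,t)+\mu\int_t^s\tau bU\,ds',\qquad U(s,t)=f(s)+\mu\int_0^t\bar\tau aV\,dt'.$$

Substituting the first formula in the second gives a Volterra equation in $t$ for the continuous function $U-f$. So the problem has exactly one solution, and $R(0)=\beta$.

We compare it with the Goursat problem on the square $Q=[0,L]^2$. Put

$$\mathsf X(U,V)=\Big(\int_0^t\bar\tau aV\,dt',\ \int_0^s\tau bU\,ds'\Big),\qquad \mathsf E(f,\sigma)=\big(f(s),\ \tau(t)\sigma(t)\big),$$

$$\rho(U,V)(t)=\bar\tau(t)V(t,t)-\beta(t)U(t,t).$$

The solution of (6) on $Q$ with $U(s,0)=f(s)$ and $V(0,t)=\tau(t)\sigma(t)$ is $(1-\mu\mathsf X)^{-1}\mathsf E(f,\sigma)$. Define $B^\pm$ by

$$\rho(1-\mu\mathsf X)^{-1}\mathsf E(f,\sigma)=B^+(\mu)f+B^-(\mu)\sigma. \tag{8}$$

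Call $F(\mu)=\sum F_j\mu^j$ *admissible* if $F-F_0$ is entire with values in $\mathcal S_2$ and $\sum_{j\ge3}F_j\mu^j$ is entire with values in $\mathcal S_1$. Products of admissible functions are admissible. So are inverses, when they exist for all $\mu$.

**Lemma 1.**

a) *The functions $B^\pm$ are admissible, $B^+(0)=-\beta$, and $B^-(\mu)-1$ is a Hilbert–Schmidt Volterra operator which vanishes at $\mu=0$.*

b) *For $f\in\mathcal H$, $\ R(\mu)f=-B^-(\mu)^{-1}B^+(\mu)f$.*

**Proof.** a) The operator $\mathsf X^2$ integrates once in each variable, so $\|\mathsf X^{2j}\|\le C^j/j!^2$ on $L^2(Q)$. The operators $\mathsf E$ and $\rho\mathsf X$ are bounded. The operators $\mathsf X\mathsf E$, $\rho\mathsf X\mathsf E$ and $\rho\mathsf X^2$ have bounded kernels, so they are Hilbert–Schmidt. Hence $\rho\mathsf X^j\mathsf E\in\mathcal S_2$ for $j=1,2$, and

$$\rho\mathsf X^j\mathsf E=(\rho\mathsf X^2)\,\mathsf X^{j-3}\,(\mathsf X\mathsf E)\in\mathcal S_1\qquad(j\ge3),$$

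with norms decreasing faster than any exponential. The value of (8) at $t$ uses only the data on $[0,t]$, which is the Volterra property. In particular $B^-(\mu)$ is always invertible.

b) Put $\sigma=-(B^-)^{-1}B^+f$ and solve the Goursat problem with data $(f,\sigma)$. The solution satisfies (7), so on the triangle it is the solution of Definition 1.

Integration in $t$, multiplication by $a$ or $b$, and the primitive $\int_0^s\tau\,(\cdot)\,ds'$ all preserve $\mathcal H$ in the variable $s$. Therefore $U(\cdot,t)\in\mathcal H$. By Cauchy's theorem,

$$V(L,t)-V(0,t)=\mu\oint bU\,dz=0,$$

that is, $Rf=\sigma$. ∎

## 4 Determinants and transfer operators

By Lemma 1, the following function on $\mathcal H$ is admissible:

$$K(\mu)=T_0^{-1}PR(\mu)|_{\mathcal H}-1=\mu K_1+\mu^2K_2+K_*(\mu).$$

Here $K_*$ collects the terms of degree at least three.

For an entire function $F$ with $F(0)\neq0$, write

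$$[F]=F\,e^{-p},$$

where $p$ is the Taylor polynomial of degree two of $\log F$ at $0$.

**Theorem 1.** *Under the assumptions of Section 2, the following holds.*

a) *For every $\mu\in\mathbf C$,*

$$d(\mu)={\det}_2\big(1+K(\mu)\big)\,\exp\Big(\mathrm{Tr}\,K_*(\mu)+\tfrac12\mu^2\,\mathrm{Tr}\,K_1^2\Big). \tag{9}$$

b) *Suppose that $e^{i\vartheta}\beta_A$ has positive definite real part on $\Gamma$ for some constant $\vartheta$. Let*

$$m_N(\mu)=\det\Big(\oint_\Gamma\bar z^{\,n}\,R(\mu)z^j\,ds\Big)_{0\le n,j<N},$$

*where the entries are $k\times k$ blocks. Then, locally uniformly in $\mu$,*

$$d(\mu)=\lim_{N\to\infty}[m_N](\mu). \tag{10}$$

Formula (10) uses only the initial value problem (6), (7) and finite determinants.

**Proof.** Let $\varphi$ map the unit disk conformally onto $\Omega$, and put $h=\sqrt{\varphi'}$. The substitution $(u,v)\to(h\,u\circ\varphi,\ \bar h\,v\circ\varphi)$ preserves (2) and multiplies $a,b$ by $h(z)\overline{h(\bar\eta)}$. It replaces $Y$ by a similar operator, and $R,P$ by unitarily equivalent ones. For part a) we may thus assume that $\Omega$ is the unit disk.

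We first need a calculus of traces. Consider formal series $F=1+\sum_{j\ge1}F_j\mu^j$ with $F_j\in\mathcal S_1$ for $j\ge3$. We say that $F$ has

- type I if $F_1\in\mathcal S_3$ and $F_2\in\mathcal S_{3/2}$;
- type II if $F_1,F_2\in\mathcal S_2$.

In either case put

$$\ell(F)=\sum_{n\ge3}\mu^n\,\mathrm{Tr}\,(\log F)_n .$$

**Lemma 2.** *If $F$ and $G$ have the same type, then $\ell(FG)=\ell(F)+\ell(G)$.*

**Proof.** By Hölder's inequality, a product of coefficients of total degree at least three is trace class, and its trace is cyclically invariant. Hence $d\ell(F)/d\mu$ is the trace of the part of $F^{-1}F'$ of degree at least two. Now use

$$(FG)^{-1}(FG)'=G^{-1}F^{-1}F'G+G^{-1}G'$$

and cyclicity. ∎

The next lemma moves the problem to the boundary. Put

$$B(\mu)(f,\sigma)=B^+(\mu)f+B^-(\mu)\sigma\qquad\text{on }\mathcal H\oplus\mathcal H^\perp .$$

**Lemma 3.** $\ \log d(\mu)=\ell\big(B_0^{-1}B(\mu)\big)$.

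**Proof.** We realize $Y$ on a space of functions of two complex variables. There it splits into a Volterra part and a boundary part.

*i) The spaces.* Let $Z^{p,q}$ consist of the series $F=\sum_{j,l\ge0}c_{jl}z^j\eta^l$ with

$$\|F\|^2=\sum|c_{jl}|^2(1+j)^{2p}(1+l)^{2q}<\infty .$$

Multiplication by $a$ or $b$ is bounded on each of these spaces, because their Taylor coefficients decrease rapidly. We need two restriction estimates.

First, if $0\le p\le q$ and $q>1/2$, restriction to $\eta=\bar z\in\Gamma$ is bounded from $Z^{p,q}$ to $H^p(\Gamma)$. This follows from the Cauchy–Schwarz inequality and

$$\sum_{j-l=n}(1+|n|)^{2p}(1+j)^{-2p}(1+l)^{-2q}\le\sum_{i\ge0}(1+i)^{-2q}.$$

Second, the mean of $|F(z,\bar z)|^2$ over $|z|=r<1$ is at most

$$\|F\|^2\ \sup_j\,r^{2j}(1+j)^{-2p}\ \sum_lr^{2l}(1+l)^{-2q}. \tag{11}$$

For $(p,q)=(-\frac15,\frac3{10})$ this is $O((1-r)^{-4/5})\|F\|^2$, which is integrable in $r$.

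For $\gamma\ge0$ put

$$\mathcal Z_\gamma=Z^{\gamma-\frac15,\ \gamma+\frac3{10}}\oplus Z^{\gamma+\frac3{10},\ \gamma-\frac15},\qquad\mathcal Z=\mathcal Z_0 .$$

By (11), restriction to $\eta=\bar z$ is a bounded map $\iota:\mathcal Z\to L^2(\Omega)$. It is injective. Its range contains all polynomials in $z,\bar z$, so it is dense.

*ii) The operators.* Let $J=\int_{z_0}^z dz$ and $\bar J=\int_{\bar z_0}^\eta d\eta$. Define

$$X(u,v)=(\bar J(av),\,J(bu)).$$

Each primitive gains one derivative in its own variable, so $X$ maps $\mathcal Z_\gamma$ to $\mathcal Z_{\gamma+1/2}$. The inclusion $\mathcal Z_{1/2}\subset\mathcal Z$ has singular values $((1+j)(1+l))^{-1/2}$. Hence $X\in\mathcal S_3(\mathcal Z)$.

The operator $X$ has no nonzero eigenvalue. Indeed, a solution of $\psi=\mu X\psi$ lies in every $\mathcal Z_\gamma$. On the torus it solves the Goursat problem with zero data, so it vanishes.

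Let $E:\mathcal H\oplus\mathcal H^\perp\to\mathcal Z$ send $(f,\sigma)$ to $(f(z),g(\eta))$, where $g(\bar z)$ is the antiholomorphic extension of $\tau\sigma$. Its singular values are of order $j^{-1/5}$, so $E\in\mathcal S_6$.

By the first restriction estimate, $\rho X$ maps $\mathcal Z$ to $H^{3/10}(\Gamma)$. Thus

$$C=-B_0^{-1}\rho X:\mathcal Z\to\mathcal H\oplus\mathcal H^\perp$$

also belongs to $\mathcal S_6$. Consequently $\widetilde Y=X+EC\in\mathcal S_3(\mathcal Z)$.

*iii) The eigenvalues.* If $\psi=(u,v)$ is a polynomial, then $(u',v')=\widetilde Y\psi$ is smooth. It satisfies $\partial_\eta u'=av$, $\partial_zv'=bu$ and the boundary condition. By density, $\iota\widetilde Y=Y\iota$.

The same relation holds for the Riesz projections at any nonzero point. Since $\iota$ is injective and has dense range, these projections have equal ranks. So $Y$ and $\widetilde Y$ have the same nonzero eigenvalues, with the same algebraic multiplicities. Lidskii's theorem [13] gives $\log d=\ell(1-\mu\widetilde Y)$.

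*iv) The factorization.* Both factors in

$$1-\mu\widetilde Y=\big(1-\mu EC(1-\mu X)^{-1}\big)(1-\mu X)$$

have type I, and $\ell(1-\mu X)=0$ by ii) and Lidskii's theorem. In the first factor we move $E$ cyclically under the traces. Lemma 2 gives

$$\log d=\ell\big(1-\mu C(1-\mu X)^{-1}E\big)=\ell\big(B_0^{-1}\rho(1-\mu X)^{-1}E\big).$$

On the torus, $X$ and $E$ restrict to $\mathsf X$ and $\mathsf E$. So the last series is $B_0^{-1}B(\mu)$. ∎

We can now prove a). By Lemma 1 b),

$$B(\mu)=B^-(\mu)\,\mathcal N(\mu),\qquad \mathcal N(\mu)(f,\sigma)=\sigma-R(\mu)f .$$

Therefore

$$B_0^{-1}B=(B_0^{-1}B^-B_0)\,(B_0^{-1}\mathcal N),$$

and both factors have type II.

Every product of coefficients of $B^--1$ of total degree at least three is a trace class Volterra operator, so its trace is zero. Thus the first factor contributes nothing to $\ell$. This is the step that uses the locality of the boundary condition.

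The second factor is block triangular on $\mathcal H\oplus\mathcal H^\perp$, with diagonal blocks $1+K$ and $1$. Lemmas 2 and 3 now give

$$\log d=\ell(1+K).$$

Near $\mu=0$, the logarithm of the right side of (9) is also $\ell(1+K)$. Both sides of (9) are entire, so a) follows.

For b) we return to the original domain. Let $P_N$ be the orthogonal projection onto the polynomials of degree less than $N$. Then $m_N(\mu)/m_N(0)=\det(1+K^{(N)})$, where

$$K^{(N)}=(P_N\beta P_N)^{-1}P_N\,(R-\beta)\,P_N .$$

Hence $[m_N]$ is the right side of (9) with $K^{(N)}$ in place of $K$.

We have $P_N\to P$ strongly. By the positivity assumption the inverses $(P_N\beta P_N)^{-1}$ are uniformly bounded, so $(P_N\beta P_N)^{-1}P_N\to T_0^{-1}P$ strongly. It follows that $K^{(N)}\to K$ in $\mathcal S_2$ and $K^{(N)}_*\to K_*$ in $\mathcal S_1$, locally uniformly in $\mu$. This proves (10). ∎

## 5 Constant mass

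Let $k=1$, $A_\pm=0$ and $a=b=1$, and place the origin at $z_0$. The eigenvalues of $D_0$ are then the numbers $2i\mu$ with $d(\mu)=0$.

### 5.1 The monodromy

On $\ell^2(\mathbf N_0)$ let $Se_n=e_{n+1}$, and let $\Pi_0$ be the projection onto $e_0$. Solve

$$W'(t)=\mu\big(\tau(t)S^*+\bar\tau(t)S+\beta(t)\Pi_0\big)W(t),\qquad W(0)=1. \tag{12}$$

Put

$$M_N(\mu)=\det\big(W(L)_{nj}-\delta_{nj}\big)_{0\le n,j<N}.$$

**Theorem 2.** *If $\mathrm{Re}\,(e^{i\vartheta}\beta)>0$ on $\Gamma$ for some constant $\vartheta$, then $\mu^{-N^2}M_N$ is entire and nonzero at $0$, and*

$$d(\mu)=\lim_{N\to\infty}\big[\mu^{-N^2}M_N\big](\mu) \tag{13}$$

*locally uniformly. In particular this holds for every constant $\beta\neq0$.*

**Proof.** Fix $j$ and let $\mu\ne0$. Define the entire functions of $\zeta$

$$F(t,\zeta)=\sum_{n\ge0}W(t)_{nj}\frac{\mu^n(\zeta-z(t))^n}{n!},\qquad G(t,\zeta)=\tau\beta F(t,z(t))+\mu\int_{z(t)}^\zeta F\,d\zeta' .$$

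Equation (12) says that $\partial_tF=\mu\bar\tau G$. So $U=F(t,z(s))$ and $V=G(t,z(s))$ solve (6), (7) with $f=\mu^jz^j/j!$. In particular $Rf=\bar\tau G(t,0)$.

With $J=\int_0^\zeta d\zeta'$, the equation for $F$ becomes

$$\partial_tF=\mu^2\bar\tau\,JF+\mu\,(Rf)(t).$$

Since $z(L)=z(0)=0$, variation of constants gives

$$F(L,\cdot)-F(0,\cdot)=\mu\oint\big(e^{-\mu^2\bar z(t)J}1\big)\,(Rf)(t)\,dt,\qquad e^{xJ}1=\sum_n\frac{x^n\zeta^n}{n!^2}.$$

Comparing the coefficients of $\zeta^n$, we obtain

$$W(L)_{nj}-\delta_{nj}=\frac{(-1)^n\mu^{n+j+1}}{n!\,j!}\oint\bar z^{\,n}\,R(\mu)z^j\,ds. \tag{14}$$

Thus $M_N$ is a nonzero constant times $\mu^{N^2}m_N$, and Theorem 1 b) applies. ∎

By Hurwitz's theorem, the zeros of $\mu^{-N^2}M_N$ converge to those of $d$, with multiplicities. No spurious limits occur.

For real constant $\beta$, the monodromy also fixes the normalization. One has

$$\mathrm{Det}(D_0^2+m^2)=e^{c+c'm^2}\,d(m/2)\,d(-m/2).$$

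If $\mathrm{Tr}\,e^{-tD_0^2}=h_0t^{-1}+h_1t^{-1/2}+h_2+O(t^{1/2})$, then as $m\to\infty$ (see [16])

$$\log\mathrm{Det}(D_0^2+m^2)=h_0m^2(1-\log m^2)+2\sqrt\pi\,h_1m+h_2\log m^2+o(1).$$

So $c$ and $c'$ can be read from the asymptotics of (13).

### 5.2 Polygons

Let $\Omega$ be a polygon and let $\beta\ne0$ be a real constant. With $\varphi$ as before, $\varphi'$ lies in the Hardy class $H^1$ and in $L^p$ of the disk for some $p\in(2,3]$.

At the corners we fix the self-adjoint realization by conformal transplantation. That is, $D_0^{-1}$ is unitarily equivalent to $|\varphi'|^{1/2}G_0|\varphi'|^{1/2}$, where $G_0$ is the inverse of the operator on the disk.

**Theorem 3.** *Formula (13) holds for polygons. If $\beta=\pm1$, and the successive sides have lengths $L_1,\dots,L_q$ and directions $\tau_1,\dots,\tau_q$, then $W(L)=W_q\cdots W_1$, where*

$$(W_e)_{nj}=\bar\tau_e^{\,n-j}\big(I_{n-j}(2\mu L_e)\pm I_{n+j+1}(2\mu L_e)\big) \tag{15}$$

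*and the $I_n$ are modified Bessel functions.*

**Proof.** Lemma 1, formula (14) and the passage from (9) to (10) use only that $\tau$ is bounded and that polynomials are dense in the Hardy space. It is therefore enough to prove (9). We apply it to the smooth domains given by $\varphi(rz)$, $r<1$, and let $r\to1$.

The operator $|G_0|^{1/2}$ maps $L^2$ to $H^{1/2}$. By the Kato–Seiler–Simon inequality [13],

$$\|q\,|G_0|^{1/2}\|_{\mathcal S_{2p}}\le C\|q\|_{L^{2p}}.$$

So the transplanted inverses converge in $\mathcal S_3$, and the left side of (9) converges.

For the right side, transplant $L^2(\Gamma)$ and $L^2(Q)$ unitarily to the circle and the torus. Then $P$ and $T_0$ no longer depend on the domain. Let $\tau_0$ be the tangent of the circle, and put

$$\mathcal I_hq(s)=h(s)\int_0^s\tau_0hq\,ds'.$$

The operators of Section 3 take the following form.

- The components of $\mathsf X$ are $1\otimes\overline{\mathcal I_h}$ and $\mathcal I_h\otimes1$.
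- $\mathsf E(f,\sigma)=(f\otimes\bar h,\ h\otimes\tau_0\sigma)$.
- $\rho\mathsf X$ consists of integrals against $h$ and $\bar h$, restricted to the diagonal.

All three are norm continuous in $h\in L^2$ of the circle. The operators $\mathsf X\mathsf E$, $\rho\mathsf X\mathsf E$ and $\rho\mathsf X^2$ are continuous in $\mathcal S_2$. The functions $h$ of the approximating domains converge in $L^2$. Hence every coefficient of $\ell(1+K)$ converges, and (9) follows.

Finally, on a side with $\tau=1$, equation (12) reads $f_n'=\mu(f_{n+1}+f_{n-1})$ with $f_{-1}=\pm f_0$. The method of images gives (15). A general direction is obtained by conjugating with $\mathrm{diag}(\bar\tau_e^{\,n})$. ∎

### 5.3 The Dirichlet Laplacian

For $\beta=0$ the condition (2) is not elliptic, but it imposes the Dirichlet condition on $v$. In this case (12) is, up to conventions, the equation of [1, 14].

**Theorem 4.** *Let $\Gamma$ be smooth, let $\lambda_j$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$, and form $M_N$ with $\beta=0$. Then, locally uniformly,*

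$$\prod_j\Big(1+\frac{4\mu^2}{\lambda_j}\Big)e^{-4\mu^2/\lambda_j}=\lim_{N\to\infty}\big[\mu^{-N(N+1)}M_N\big](\mu). \tag{16}$$

**Proof.** Put $\nu=\mu^2$. We now use series in $\nu$ with $F_1\in\mathcal S_2$ and $F_j\in\mathcal S_1$ for $j\ge2$, and let $\ell$ sum the degrees $n\ge2$. Lemma 2 holds with the same proof.

*i) Reduction to the boundary.* Repeat Lemma 3 on the disk with the following choices.

- $\mathcal Z=Z^{1/4,1/4}$.
- $X=J\bar J\,c$, where $c=\varphi'(z)\overline{\varphi'(\bar\eta)}$.
- $\rho$ is restriction to $\eta=\bar z\in\Gamma$.
- $E:H^{1/2}(\Gamma)\to\mathcal Z$ is harmonic extension.

By (11), $\iota$ is bounded. Moreover $X\in\mathcal S_2$, $\rho X\in\mathcal S_2(\mathcal Z,H^{1/2})$ and $E\in\mathcal S_5$. The operator $X-E\rho X$ is intertwined by $\iota$ with the Dirichlet inverse of $c^{-1}\partial\bar\partial$, whose eigenvalues are $-4/\lambda_j$. So the logarithm of the left side of (16) is $\ell(B)$, where $B=\rho(1-\nu X)^{-1}E$.

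*ii) The Volterra factor.* Return to $\Omega$. Write $L^2(\Gamma)=\mathcal H_0\oplus\overline{\mathcal H}$, where $\mathcal H_0$ is a closed complement of the constants in $\mathcal H$. Let $P_0$ be the projection onto the first summand. Summing the series gives

$$B(p+g)=(1+\mathcal V^+)p+(1+\mathcal V^-)g,$$

where

$$\mathcal V^+p(t)=\sum_{j\ge1}\frac{\nu^j\bar z(t)^j}{j!\,(j-1)!}\int_0^t\big(z(t)-z(s)\big)^{j-1}p(s)\,dz(s)$$

and $\mathcal V^-$ is obtained by exchanging $z$ and $\bar z$.

These Volterra operators gain one derivative on $(0,L)$, and their terms with $j\ge2$ gain two. Put $\Lambda=(1+\mathcal V^-)^{-1}(1+\mathcal V^+)$. Then $\Lambda-1$ is entire as a map $L^2\to H^1(0,L)$, and its part of degree at least two is entire as a map $L^2\to H^2(0,L)$. Also $\Lambda1=1$.

Let $f$ be a polynomial and $p=\mu Jf$, and let $G$ be the corresponding function from the proof of Theorem 2. Then $V(s,t)=G(t,z(s))$ solves

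$$\partial_s\partial_tV=\nu\,\tau(s)\bar\tau(t)V$$

on the square. It vanishes on the diagonal and has data $V(s,0)=p$ and $V(0,t)=\tau Rf$. Hence

$$\tau Rf=-\Lambda p. \tag{17}$$

In particular $\Lambda p$ vanishes at $t=0$ and at $t=L$. By density, $\Lambda-1$ maps $\mathcal H$ into $H^1_0(0,L)$.

It follows that the coefficients of $K=P_0(\Lambda-1)|_{\mathcal H_0}$ map $L^2$ into $H^1(\Gamma)$, and into $H^{5/4}(\Gamma)$ from degree two on. The same is true of $B-1$, because its coefficients are $\rho X^jE$.

So both series satisfy the Schatten conditions in the $L^2$ norm and in the $H^{1/2}$ norm. The traces agree in the two norms, by the argument of Lemma 3 iii). On $L^2$ we have

$$B(p+g)=(1+\mathcal V^-)(\Lambda p+g).$$

As in Theorem 1, this gives $\ell(B)=\ell(1+K)$.

*iii) The minors.* By (17) and Green's formula,

$$\oint\bar z^{\,n}Rf\,ds=-\oint\bar z^{\,n}\Lambda p\,d\bar z=2i\int_\Omega\bar z^{\,n}\,(P_0\Lambda p)'\,dx_0\,dx_1 .$$

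On holomorphic functions modulo constants, the Dirichlet integral defines a norm equivalent to the $H^{1/2}$ norm. By (14), $\mu^{-N(N+1)}M_N$ is therefore a nonzero constant times the determinant of the orthogonal compression of $1+K$ to the polynomials of degree at most $N$. These polynomials are dense, and the limit is taken as in Theorem 1 b). ∎

### 5.4 A check on the disk

On the unit disk with $\beta=i/w$, separation of variables gives the eigenvalue equations

$$I_l(2\mu)+w^{\pm1}I_{l+1}(2\mu)=0,\qquad l\ge0 .$$

The coefficient of $\mu^3$ in $\log d$ is therefore

$$\tfrac13(w^3+w^{-3})\,\zeta(3)-(w+w^{-1})\big(\zeta(2)-1\big). \tag{18}$$

Theorem 1 gives this coefficient as $\mathrm{Tr}\,(K_3-K_1K_2+\frac13K_1^3)$, where $K_3$ is the cubic coefficient of $K$. We compare the terms in $\beta^{-1}$, which involve all three traces.

Let $\mathcal V=\int_0^\theta d\theta'$, and measure $z$ from $z_0=1$. Expanding (6), (7) gives:

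- $K_1=P(\beta\mathcal V-\beta^{-1}\bar\tau J)$;
- the $\beta^0$ part of $K_2$ is $P(\bar zJ-\mathcal V\bar\tau J-\bar\tau z\mathcal V)$;
- the $\beta^{-1}$ part of $K_3$ is $P(\bar\tau z\mathcal V\bar\tau J-\bar\tau\bar zJ^2)$.

In the basis $e^{il\theta}$, the three contributions to the coefficient of $\beta^{-1}$ are

$$(3i-\pi)-(4i-2\pi)+\big(i(2-\zeta(2))-\pi\big)=-i\big(\zeta(2)-1\big).$$

Since $w=i/\beta$, this agrees with (18).
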